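\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sbv}{\mathrm{SBV}}
\newcommand{\bv}{\mathrm{BV}}
\newcommand{\sbvv}{\sbv^{\frac12}(\R^n)}
\newcommand{\norma}[1]{\lVert #1\rVert}

\title{Sharp assumptions on the heat source in a free boundary problem of thermal insulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
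We consider the optimal insulation of a Lipschitz conductor $\Omega\subset\R^n$ heated by a source $f\ge0$, with a Robin condition on the free boundary. We prove that a minimizer exists whenever the energy is bounded from below, and that in $\Omega$ it is comparable with the temperature of the bare conductor. Away from $\partial\Omega$ its jump set satisfies density estimates with dimensional constants, with no further assumption on $f$. On $\partial\Omega$ the critical exponent is $2n/3$: the jump set is essentially closed if $f\in L^{2n/3}$, and this may fail if $f$ is only in weak $L^{2n/3}$.

\textsc{MSC 2020:} 35R35, 35J25, 49Q20.

\textsc{Keywords:} Robin, thermal insulation, free boundary, density estimates
\end{abstract}

\section{Introduction}
Throughout the paper $n\ge2$, $\Omega\subset\R^n$ is a bounded open set with Lipschitz boundary, and $\beta,C_0>0$. The function $f\ge0$ is measurable, is zero outside $\Omega$, and does not vanish a.e.\ in any connected component of $\Omega$. We study the functional
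\begin{equation}\label{eq:F}
\F(v)=\int_{\R^n}|\nabla v|^2+\beta\int_{J_v}(\overline v^2+\underline v^2)\,d\Hn-2\int_\Omega fv+C_0\,|\{v>0\}\setminus\Omega|
\end{equation}
and the problem
\begin{equation}\label{eq:P}
\inf\left\{\F(v)\ \middle|\ v\in\sbvv\cap W^{1,2}(\Omega)\right\};
\end{equation}
the notation is recalled in Section~\ref{sec:tools}. Here $v$ is the temperature, $f$ is the heat source, and $\{v>0\}\setminus\Omega$ is a layer of insulator with unit cost $C_0$. Heat leaves by convection through the free boundary $J_v$.

Problem~\eqref{eq:P} was introduced by Acampora, Cristoforoni, Nitsch and Trombetti \cite{ACNT}. They assume that $\partial\Omega$ is $C^{1,1}$, that $f>0$ and, if $n=2$, that $\norma{f}_2$ is small. They prove existence for $f\in L^2(\Omega)$. For $f\in L^p(\Omega)$ with $p>n$ they prove that minimizers are bounded from above and from below on their support, and that the jump set satisfies density estimates in balls which avoid $\partial\Omega$, with constants depending on all the data. They also point out that their assumptions on $f$ are unlikely to be sharp. The problem with prescribed temperature in $\Omega$ is treated in \cite{BL,CK,BNNT,AC}, and the finer regularity of its free boundary in \cite{K,LM}. For thin layers see \cite{BBN,DNST}.

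Our aim is to find the sharp assumptions. We set
\[
L_f=\sup\left\{\int_\Omega f|v|\ \middle|\ \norma{v}_{W^{1,2}(\Omega)}\le1\right\}.
\]
This is finite if $f\in L^{2n/(n+2)}(\Omega)$ and $n\ge3$, or if $f\in L^p(\Omega)$ with $p>1$ and $n=2$. When $L_f<\infty$, the temperature of the bare conductor is the solution $z\in W^{1,2}(\Omega)$ of
\begin{equation}\label{eq:z}
\int_\Omega\nabla z\cdot\nabla\varphi+\beta\int_{\partial\Omega}z\varphi\,d\Hn=\int_\Omega f\varphi\qquad\forall\varphi\in W^{1,2}(\Omega).
\end{equation}
By \emph{the data} we mean $\Omega,f,\beta,C_0$. Our results are the following four theorems.

\begin{teor}\label{th1}
The infimum in \eqref{eq:P} is finite if and only if $L_f<\infty$, and in this case it is attained. Moreover $\inf_\Omega z>0$, and there are $c,C>0$, depending on the data, such that every minimizer $u$ satisfies
\[
cz\le u\le Cz\quad\text{a.e.\ in }\Omega,\qquad \norma{u}_\infty=\norma{u}_{\infty,\Omega}.
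\]
Thus $u$ is bounded if and only if $z$ is. This is the case if $f\in L^p(\Omega)$ with $p>n/2$.
\end{teor}

\begin{teor}\label{th2}
Let $L_f<\infty$. There are $\delta_0,R_0>0$, depending on the data, such that every minimizer $u$ satisfies $u\ge\delta_0$ a.e.\ in $\{u>0\}$ and $u=0$ a.e.\ outside $B_{R_0}$. There are $c_n,C_n>0$, depending only on $n$, such that
\begin{equation}\label{eq:ahlfors}
c_nr^{n-1}\le\Hn(J_u\cap B_r(x))\le C_nr^{n-1}
\end{equation}
for $x\in\overline{J_u}$ and $0<r\le\min\{d(x,\partial\Omega),1/\beta\}$. With constants depending on the data, the lower estimate holds for all $r<d(x,\partial\Omega)$ and the upper one for all $r>0$. In particular $\Hn\big(\overline{J_u}\setminus(J_u\cup\partial\Omega)\big)=0$.
\end{teor}

\begin{teor}\label{th3}
Let $f\in L^{2n/3}(\Omega)$. Then every minimizer $u$ satisfies $\Hn(\overline{J_u}\setminus J_u)=0$. If $\partial\Omega$ is $C^1$, there are also $c,C>0$, depending on the data, such that
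\[
cr^{n-1}\le\Hn(J_u\cap B_r(x))\le Cr^{n-1}\qquad\text{for all }x\in\overline{J_u}\text{ and }0<r\le1.
\]
\end{teor}

We call a source \emph{profitable} if $z\chi_\Omega$ is not a minimizer, that is, if it pays to insulate. For instance, large constant sources are profitable in a ball of radius greater than $(n-1)/\beta$ (Remark~\ref{oss:ball}).

\begin{teor}\label{th4}
Let $f_0\in L^\infty(\Omega)$ be a profitable source. There is $g\ge0$ in the weak Lebesgue space $L^{2n/3,\infty}(\Omega)$, hence in $L^p(\Omega)$ for all $p<2n/3$, such that every minimizer $u$ with source $f_0+g$ satisfies
\[
\partial\Omega\subseteq\overline{J_u},\qquad\Hn(\partial\Omega\setminus J_u)>0 .
\]
In particular, both the essential closedness and the lower density estimate of Theorem~\ref{th3} fail.
\end{teor}

The exponent $n/2$ in Theorem~\ref{th1} is sharp too (Remark~\ref{oss:n2}). In \cite{ACNT} the identity $\Hn(\overline{J_u}\setminus J_u)=0$ is stated as a consequence of the estimates away from $\partial\Omega$. Theorems~\ref{th2} and~\ref{th4} show that the points of $\partial\Omega$ need a separate argument, which Theorem~\ref{th3} supplies. We do not know whether the uniform lower estimate in Theorem~\ref{th3} holds for every Lipschitz set $\Omega$.

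The main tool is inequality \eqref{eq:key}, which controls $\nabla\log u$ and $J_u$ without using any bound on $u$. It is obtained by averaging the inward competitors of \cite{BL,CK} with the weight $u^{-2}$, in the spirit of the Bossel--Daners method \cite{D}. The lower density estimates follow the scheme of De Giorgi, Carriero and Leaci \cite{DCL}, in the form given in \cite{AFP,CK}. The usual competitors have to be modified, because they may jump inside $\Omega$. For boundary estimates under Dirichlet conditions see \cite{CL}.

Theorem~\ref{th1} is proved in Section~\ref{sec:ex}, Theorem~\ref{th2} in Section~\ref{sec:dens}, and Theorems~\ref{th3} and~\ref{th4} in Section~\ref{sec:bdry}.

\section{Notation and tools}\label{sec:tools}
This section collects the known facts that we need; our reference for $\bv$ and $\sbv$ is \cite{AFP}. We write $|E|=\Ln(E)$, and we omit $d\Ln$ in integrals. The $L^p(E)$ norm is $\norma{\cdot}_{p,E}$, taken with respect to $\Hn$ when $E$ is a hypersurface. We set
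\[
1^*=\frac n{n-1},\qquad q=2\cdot1^*.
\]
The constants $c_n,C_n$ depend only on $n$ and may change from line to line.

The approximate upper and lower limits of $v$ are $\overline v$ and $\underline v$. We set $J_v=\{\underline v<\overline v\}$ and $K_v=\overline{J_v}$. Outside $J_v$ we identify $v$ with its approximate limit. A non-negative $v\in L^2(\R^n)$ belongs to $\sbvv$ if $v^2\in\sbv(\R^n)$. In this case $\nabla v=\nabla(v^2)/(2v)$ in $\{v>0\}$ and $\nabla v=0$ elsewhere. We set
\[
Q(v)=\int_{\R^n}|\nabla v|^2+\beta\int_{J_v}(\overline v^2+\underline v^2)\,d\Hn,
\]
and we agree that $\F(v)=+\infty$ if $Q(v)+|\{v>0\}|=\infty$. When a minimizer $u$ is fixed, $\psi^\pm$ are the two traces on $J_u$ of $\psi\in\bv(\R^n)$, oriented so that $u^+=\overline u$ and $u^-=\underline u$. In integrals over $\partial\Omega$, functions stand for their traces from inside $\Omega$.

\begin{teor}[Compactness, \cite{BG}]\label{th:comp}
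If $v_k\in\sbvv$ and $Q(v_k)+\norma{v_k}_2$ is bounded, then a subsequence converges in $L^2_{\rm loc}(\R^n)$ to some $v\in\sbvv$, and $Q(v)\le\liminf Q(v_k)$ along it.
\end{teor}

\begin{teor}[{\cite{DCL}; \cite[Theorem 4.14, Remark 4.15, Proposition 7.5]{AFP}}]\label{th:dcl}
Let $W_k\in\sbv(B_1)$ have median $0$, with $\norma{\nabla W_k}_{2,B_1}\le1$ and $\Hn(J_{W_k})\to0$. Along a subsequence there are truncations $W_k'$ of $W_k$, converging in $L^2(B_1)$ to some $W\in W^{1,2}(B_1)$, such that
\[
|\{W_k'\ne W_k\}|\le C_n\Hn(J_{W_k})^{1^*},\qquad \int_A|\nabla W|^2\le\liminf_k\int_A|\nabla W_k|^2
\]
for every open set $A\subseteq B_1$.
\end{teor}

\begin{lemma}[{\cite[Lemma 7.1]{Giusti}}]\label{lem:it}
Let $Y_j\ge0$ satisfy $Y_{j+1}\le Cb^jY_j^{1+\alpha}$, with $C,\alpha>0$ and $b>1$. If $Y_0$ is small in terms of $C,b,\alpha$, then $Y_j\to0$.
\end{lemma}

\begin{lemma}[{\cite[Chapter III, Lemma 2.1]{Gia}}]\label{lem:camp}
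Let $\phi\ge0$ be non-decreasing, with $\phi(\rho)\le A[(\rho/r)^n+\kappa]\phi(r)+Br^{n-1}$ for $0<\rho\le r\le R$. If $\kappa$ is small in terms of $A$ and $n$, then $\phi(\rho)\le C(A,n)\big(R^{1-n}\phi(R)+B\big)\rho^{n-1}$ for $\rho\le R$.
\end{lemma}

Since $\Omega$ is Lipschitz, it satisfies interior and exterior cone conditions, and $\Hn(\partial\Omega\cap B_r(x))\le C(\Omega)r^{n-1}$. We have the trace inequalities
\begin{equation}\label{eq:trace}
\norma{\varphi}_{1,\partial\Omega}\le C\norma{\varphi}_{W^{1,1}(\Omega)},\qquad
\norma{\varphi}_{q,\partial\Omega}+\norma{\varphi}_{W^{1,2}(\Omega)}\le C\big(\norma{\nabla\varphi}_{2,\Omega}+\norma{\varphi}_{2,\partial\Omega}\big).
\end{equation}
We also use their local form. There are $r_\Omega>0$, $\sigma\in(0,1/2]$ and $C$, depending on $\Omega$, with the following property. If $\rho\le r_\Omega$, $O=(\Omega-x)/\rho$ and $\partial O\cap B_\sigma\ne\emptyset$, then there is an open set $D$ with $O\cap B_\sigma\subseteq D\subseteq O\cap B_1$ and $|D|\ge1/C$ such that
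\begin{equation}\label{eq:local}
\norma{w-w_D}_{q,D}+\norma{w-w_D}_{2,\partial O\cap B_\sigma}\le C\norma{\nabla w}_{2,D}\qquad\forall w\in W^{1,2}(O\cap B_1),
\end{equation}
where $w_D$ is the mean of $w$ in $D$. One takes as $D$ the part of a coordinate cylinder below the graph of $\partial O$, which is uniformly bi-Lipschitz equivalent to a cube.

\section{Existence of minimizers}\label{sec:ex}
This section contains the proof of Theorem~\ref{th1}. Existence is Proposition~\ref{prop:ex}, and the comparison with $z$ is the content of Propositions~\ref{prop:below} and~\ref{prop:above}.

\begin{prop}[Existence]\label{prop:ex}
If $L_f=\infty$, the infimum in \eqref{eq:P} is $-\infty$. If $L_f<\infty$, it is attained, and every minimizer satisfies
\begin{equation}\label{eq:apriori}
Q(u)+|\{u>0\}|+\norma{u}_{W^{1,2}(\Omega)}\le C,
\end{equation}
where $C$ depends only on $\Omega,\beta,C_0$ and on an upper bound for $L_f$.
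\end{prop}
\begin{proof}
For the first claim, test with $|v|\chi_\Omega$, where $\norma{v}_{W^{1,2}(\Omega)}\le1$.

Let $L_f<\infty$ and $\F(v)\le0=\F(0)$. Set $m=|\{v>0\}|$ and $N=\norma{v^2}_{1^*}$. As in \cite{ACNT} we apply the Sobolev inequality in $\bv$ to $v^2$, but we keep track of $m$. Since $\norma{v}_2^2\le m^{1/n}N$,
\[
N\le C_n|Dv^2|(\R^n)\le C\Big(m^{\frac1{2n}}N^{\frac12}Q(v)^{\frac12}+Q(v)\Big).
\]
Hence $N\le C(1+m^{1/n})Q(v)$. As $\norma{v}_{2,\Omega}^2\le|\Omega|^{1/n}N$, the same bound holds for $\norma{v}^2_{W^{1,2}(\Omega)}$. By Young's inequality,
\[
0\ge\F(v)\ge\tfrac12Q(v)-CL_f^2(1+m^{1/n})+C_0(m-|\Omega|).
\]
This bounds $m$ and $Q(v)$, and then $\norma{v}_2$ and $\norma{v}_{W^{1,2}(\Omega)}$. By Theorem~\ref{th:comp}, a minimizing sequence has a subsequence converging a.e.\ and weakly in $W^{1,2}(\Omega)$, along which $Q$ is lower semicontinuous. The source term converges because $L_f<\infty$, and the volume term is lower semicontinuous by Fatou's lemma.
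\end{proof}

From now on $L_f<\infty$ and $u$ is a minimizer. Let $u_0\in W^{1,2}_0(\Omega)$ solve $-\Delta u_0=f$. By the strong maximum principle, $u_0>0$ in $\Omega$.

\begin{lemma}\label{lem:Q}
Let $w$ be either $u$ or $z$. For every non-negative $v\in W^{1,2}(\Omega)$,
\begin{equation}\label{eq:Q}
\int_\Omega\big(|\nabla w|^2-|\nabla v|^2\big)\le2\int_\Omega f(w-v)+\beta\int_{\partial\Omega\cap\{v\ne w\}}(w^2+v^2)\,d\Hn .
\end{equation}
Moreover $w\ge u_0$ in $\Omega$.
\end{lemma}
\begin{proof}
For $w=u$, use the competitor equal to $v$ in $\Omega$ and to $u$ elsewhere. The surface energy changes only on $\partial\Omega\cap\{v\ne u\}$. There its density grows by at most $\beta v^2$ on $J_u$, and by at most $\beta(u^2+v^2)$ outside $J_u$. For $w=z\ge0$, use the minimum problem associated with \eqref{eq:z}. Finally, let $v$ solve $-\Delta v=f$ with the same trace as $w$. Then $v\ge u_0$, and \eqref{eq:Q} forces $w=v$.
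\end{proof}

The competitor $\max\{u,t\}$ in $\Omega$ is used in \cite{ACNT}; here we replace the constant $t$ by a multiple of $z$. The positivity of $\inf z$ is known (see \cite{AEG}), but it comes out of the same argument.

\begin{prop}\label{prop:below}
We have $\inf_\Omega z>0$, and $u\ge cz$ a.e.\ in $\Omega$, with $c>0$ depending on the data.
\end{prop}
\begin{proof}
Let $w$ be $u$ or $z$. Let $y\in W^{1,2}(\Omega)$ satisfy $y\ge\zeta>0$ and $\int_\Omega\nabla y\cdot\nabla\varphi\le\int_\Omega f\varphi$ for all non-negative $\varphi\in W^{1,2}(\Omega)$. We show that $w\ge cy$, with $c$ depending on $y$ and on the data. It then suffices to take first $(w,y)=(z,1)$, and then $(w,y)=(u,z)$.

For $0<k\le1$ set
\[
\varphi_k=(ky-w)_+,\qquad S(k)=\int_{\partial\Omega\cap\{w<ky\}}y^2\,d\Hn .
\]
If $v=w+\varphi_k$, then $|\nabla w|^2-|\nabla v|^2=|\nabla\varphi_k|^2-2k\nabla y\cdot\nabla\varphi_k$. So \eqref{eq:Q} gives $\norma{\nabla\varphi_k}_{2,\Omega}^2\le2\beta k^2S(k)$. Since $\varphi_k\le ky$, by \eqref{eq:trace}
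\begin{equation}\label{eq:phik}
\norma{\varphi_k}_{q,\partial\Omega}^2+\norma{\varphi_k}_{W^{1,2}(\Omega)}^2\le Ck^2S(k).
\end{equation}
Let $h<k$. On the set $\partial\Omega\cap\{w<hy\}$, whose measure is at most $S(k)/\zeta^2$, we have $\varphi_k\ge(k-h)y$. As $1-2/q=1/n$, H\"older's inequality yields
\[
(k-h)^2S(h)\le Ck^2S(k)\big(S(k)/\zeta^2\big)^{1/n}.
\]
Apply Lemma~\ref{lem:it} to $Y_j=S(k_j)/\zeta^2$, where $k_j=K(1+2^{-j})/2$ and $K\le 1$. If $S(K)/\zeta^2$ is small, we get $S(K/2)=0$, and then $w\ge Ky/2$ by \eqref{eq:phik}.

It remains to see that $S(k)\to0$ as $k\to0$, uniformly in $w$. By \eqref{eq:trace}, \eqref{eq:phik} and $w\ge u_0$,
\[
k\zeta\,\Hn(\partial\Omega\cap\{w<ky\})\le\norma{\varphi_{2k}}_{1,\partial\Omega}\le Ck\,|\Omega\cap\{u_0<2ky\}|^{1/2}\norma{y}_{2,\partial\Omega}.
\]
The measure on the right tends to $0$ because $u_0>0$. We conclude by the absolute continuity of the integral of $y^2$.
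\end{proof}

\begin{prop}\label{prop:above}
Let $\zeta=\inf_\Omega z$. Then
\[
u\le C(\Omega,\beta)\max\{1,\norma{u}_{2,\partial\Omega}/\zeta\}\,z\quad\text{a.e.\ in }\Omega,\qquad\norma{u}_\infty=\norma{u}_{\infty,\Omega}.
\]
\end{prop}
\begin{proof}
For $k\ge1$ set now $\varphi_k=(u-kz)_+$ and $S(k)=\int_{\partial\Omega\cap\{u>kz\}}u^2\,d\Hn$. By \eqref{eq:Q} with $v=u-\varphi_k$, and by \eqref{eq:z},
\[
\int_\Omega|\nabla\varphi_k|^2\le2(1-k)\int_\Omega f\varphi_k+2\beta\int_{\partial\Omega}kz\varphi_k\,d\Hn+2\beta S(k)\le4\beta S(k).
\]
Hence $\norma{\varphi_k}^2_{q,\partial\Omega}+\norma{\varphi_k}_{W^{1,2}(\Omega)}^2\le CS(k)$. For $h>k$ we have $\varphi_k\ge(1-k/h)u$ on $\partial\Omega\cap\{u>hz\}$, a set of measure at most $S(k)/(k\zeta)^2$. Therefore
\[
(1-k/h)^2S(h)\le CS(k)\big(S(k)/(k\zeta)^2\big)^{1/n}.
\]
Apply Lemma~\ref{lem:it} to $Y_j=S(k_j)/(K\zeta)^2$, where $k_j=K(2-2^{-j})$ and $K\ge 1$. If $\norma{u}_{2,\partial\Omega}/(K\zeta)$ is small, we get $S(2K)=0$, and so $u\le2Kz$.

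Suppose that $M=\norma{u}_{\infty,\Omega}$ is finite. Comparison with $\min\{u,M\}$ shows that $\nabla u=0$ a.e.\ in $\{u>M\}$ and that $\overline u\le M$ $\Hn$-a.e.\ on $J_u$. So $(u^2-M^2)_+\in\sbv(\R^n)$ has zero derivative, and it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Combine Propositions~\ref{prop:ex}, \ref{prop:below} and~\ref{prop:above}. The last statement follows from the classical estimate
\begin{equation}\label{eq:stamp}
\norma{z}_{\infty,\Omega}\le C(\Omega,\beta,p)\norma{f}_{p,\Omega},\qquad p>n/2,
\end{equation}
which is obtained by testing \eqref{eq:z} with $(z-k)_+$, as in \cite{S}.
\end{proof}

\begin{oss}\label{oss:n2}
Let $x_0\in\Omega$ and $w(x)=\log\big|\log|x-x_0|\big|$. In a small ball $B$ centered at $x_0$ we have $w\in W^{1,2}(B)$ and $0<-\Delta w\in L^{n/2}(B)$. The source $f=1-\chi_B\Delta w$ lies in $L^{n/2}(\Omega)$ and has $L_f<\infty$. Since $u_0-w$ is smooth in $B$, every minimizer $u\ge u_0$ is unbounded.
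\end{oss}

\section{Density estimates for the jump set}\label{sec:dens}
Here we prove Theorem~\ref{th2}. Corollary~\ref{cor:up} gives the upper density estimate, Proposition~\ref{prop:lb} the lower bound for $u$, and Proposition~\ref{prop:dens} the lower density estimate. The only assumption is $L_f<\infty$, so the minimizer $u$ may be unbounded.

\begin{prop}[Logarithmic inequality]\label{prop:key}
Let $\psi\in\sbv(\R^n)\cap L^\infty(\R^n)$ be non-negative, with $\psi=0$ a.e.\ in $\Omega$. Then
\begin{multline}\label{eq:key}
\frac1\beta\int_{\{u>0\}}\psi\,\frac{\frac12|\nabla u|^2+C_0}{u^2}+\int_{J_u}\big(\psi^++\psi^-\chi_{\{u^->0\}}\big)\,d\Hn\\
\le|D\psi|(\R^n\setminus J_u)+2\beta\int_{\R^n}\psi .
\end{multline}
\end{prop}
\begin{proof}
Let $G$ be a set of finite perimeter with $|G\cap\Omega|=0$. We claim that
\[
\int_{G\cap\{u>0\}}(|\nabla u|^2+C_0)+\beta\int_{J_u}\big((u^+)^2\chi_G^++(u^-)^2\chi_G^-\big)\,d\Hn\le\beta\int_{\partial^*G\setminus J_u}u^2\,d\Hn .
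\]
We may assume that the right-hand side is finite. Then $v=u(1-\chi_G)$ is admissible by \cite[Theorem 3.84]{AFP}. Its traces on $J_u$ are $u^\pm(1-\chi_G^\pm)$, and on $\partial^*G\setminus J_u$ they are $u$ and $0$. So the claim is the inequality $\F(u)\le\F(v)$.

Let $\phi\in\bv(\R^n)$ be non-negative and zero in $\Omega$. Choose $G=\{\phi>s\}$ and integrate over $s>0$. By Fubini's theorem and the coarea formula,
\[
\int_{\{u>0\}}\phi\,(|\nabla u|^2+C_0)+\beta\int_{J_u}\big((u^+)^2\phi^++(u^-)^2\phi^-\big)\,d\Hn\le\beta\int_{\R^n\setminus J_u}u^2\,d|D\phi| .
\]
We take $\phi=\psi g$ with $g=(u^2+\eps)^{-1}$. Outside $J_u$ the chain rule gives $|D\phi|\le g|D\psi|+\psi|\nabla g|\Ln$. Moreover $u^2g\le1$, and
\[
\beta u^2|\nabla g|\le2\beta ug|\nabla u|\le\tfrac12g|\nabla u|^2+2\beta^2 .
\]
We absorb the finite term $\frac12\int\psi g|\nabla u|^2$ into the left-hand side and let $\eps\to0$, using monotone convergence. Since $u^+>0$ on $J_u$, we obtain \eqref{eq:key}.
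\end{proof}

\begin{cor}[Upper Density Estimate]\label{cor:up}
For all $x\in\R^n$ and $r\le1/\beta$,
\begin{multline}\label{eq:up}
\frac1\beta\int_{(B_r(x)\cap\{u>0\})\setminus\Omega}\frac{|\nabla u|^2+C_0}{u^2}+\Hn(J_u\cap B_r(x))\\
\le C_n\big(r^{n-1}+\Hn(\partial\Omega\cap B_r(x))\big).
\end{multline}
\end{cor}
\begin{proof}
Take $\psi=\chi_{B_r(x)\setminus\Omega}$ in \eqref{eq:key}, and recall that $\Hn(J_u\cap\Omega)=0$.
\end{proof}

The next lemma says that $u$ cannot take a whole range of values on a small set only.

\begin{lemma}\label{lem:phase}
There is $\eps_0=\eps_0(n)>0$ with the following property. Let $r\le1/\beta$ and $0\le a<b\le\infty$. Assume that $u\notin(a,b)$ a.e.\ in $\Omega\cap B_r(x)$, and that
\[
|B_r(x)\cap\{a<u<b\}|\le\eps_0r^n .
\]
Then $u\notin(2a,b/2)$ a.e.\ in $B_{r/2}(x)$.
\end{lemma}
\begin{proof}
The case $a=0$ follows by letting $a\to0$, so let $a>0$. Set $\ell(t)=\min\{\log(t/a),\log(b/t)\}$ for $t\in(a,b)$, and $\ell(t)=0$ otherwise. Define
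\[
a_j=(1-2^{-j})\log2,\qquad r_j=(1+2^{-j})\frac r2,\qquad E_j=B_{r_j}(x)\cap\{\ell(u)>a_j\}.
\]
Let $\eta_j$ be a cut-off function between $B_{r_{j+1}}(x)$ and $B_{r_j}(x)$ with $|\nabla\eta_j|\le C_n2^j/r$, and let
\[
\xi=\eta_j\min\left\{1,\frac{(\ell(u)-a_j)_+}{a_{j+1}-a_j}\right\},\qquad\psi=\xi^2 .
\]
Then $\psi\in\sbv(\R^n)$ vanishes in $\Omega$ and jumps only on $J_u$. Also $\psi^-=0$ where $u^-=0$, and $\chi_{E_{j+1}}\le\psi\le\chi_{E_j}$. The integral $I=\int_{E_j}\psi|\nabla u|^2/u^2$ is finite because $a>0$. Since $|\ell'(t)|\le1/t$ and $\beta\le1/r$,
\[
\int|\nabla\psi|\le C_n2^j\int_{E_j}\Big(\frac1r+\xi\frac{|\nabla u|}u\Big)\le\frac I{4\beta}+\frac{C_n4^j}r|E_j| .
\]
Inserting this in \eqref{eq:key}, we find
\[
\frac I{4\beta}+\int_{J_u}(\psi^++\psi^-)\,d\Hn\le\frac{C_n4^j}r|E_j| .
\]
Hence, by the Sobolev inequality, $|E_{j+1}|^{1/1^*}\le C_n|D\psi|(\R^n)\le C_n4^j|E_j|/r$. If $\eps_0$ is small, Lemma~\ref{lem:it} applied to $Y_j=|E_j|/r^n$ gives $|E_j|\to0$, which proves the statement.
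\end{proof}

\begin{prop}[Lower Bound]\label{prop:lb}
There are $\delta_0,R_0>0$, depending on the data, such that $u\ge\delta_0$ a.e.\ in $\{u>0\}$ and $u=0$ a.e.\ outside $B_{R_0}$.
\end{prop}
\begin{proof}
Let $r=1/\beta$. By Proposition~\ref{prop:below}, $u\ge\delta$ in $\Omega$ for some $\delta>0$ depending on the data. For $b\le\delta$ and every $x$, \eqref{eq:up} gives $|B_r(x)\cap\{0<u<b\}|\le Cb^2$. For small $b$ we can apply Lemma~\ref{lem:phase} with $a=0$ at every $x$, and we take $\delta_0=b/2$.

Let $\Omega\subseteq B_{R_1}$ and consider the shells $\Sigma_i=\{y:\big||y|-\rho_i\big|<r\}$, where $\rho_i=R_1+(4i+2)r$ and $i\ge0$. If $\Sigma_i$ contains a density point $x_i$ of $\{u>0\}$, then Lemma~\ref{lem:phase} with $(a,b)=(0,\infty)$ gives $|B_r(x_i)\cap\{u>0\}|>\eps_0r^n$. These balls are disjoint. So, by \eqref{eq:apriori}, $u=0$ a.e.\ in $\Sigma_i$ for some $i\le C$. Comparison with $u\chi_{B_{\rho_i}}$ shows that $u=0$ a.e.\ outside $B_{\rho_i}$.
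\end{proof}

\begin{oss}\label{oss:free}
It follows that $u$ and $\chi_{\{u>0\}}$ belong to $\sbv(\R^n)$, that $\partial^*\{u>0\}\subseteq J_u$, and that $\Hn(J_u)\le Q(u)/(\beta\delta_0^2)$. Let $B$ be a ball with $\Hn(J_u\cap B)=0$. Then $u\in W^{1,2}(B)$, and either $u=0$ or $u\ge\delta_0$ in $B$. In the second case minimality gives $-\Delta u=f$ in $B$. A superharmonic function has an approximate limit, possibly infinite, at every point. So in both cases $K_u\cap B=\emptyset$. In particular $K_u\cap\Omega=\emptyset$.
\end{oss}

We now prove a decay lemma, in a form that will also serve in Section~\ref{sec:bdry}. Fix $T>0$ and $\Lambda\ge1$. We call a ball $B_\rho(x)$ \emph{admissible} if $x\notin\Omega$, if $u\in\{0\}\cup[T,\Lambda T]$ a.e.\ in $B_\rho(x)$, and if we are in one of the following cases:
\[
\text{(I)}\quad B_\rho(x)\cap\Omega=\emptyset;\qquad\qquad\text{(II)}\quad\rho\le r_\Omega\text{ and }f\in L^{2n/3}(\Omega).
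\]
A constant is \emph{structural} if it depends only on $n,\Lambda$ in case (I), and only on $n,\Lambda,\Omega$ in case (II). We set
\begin{gather*}
e(x,\rho)=\rho^{1-n}\Big(\frac1{\beta T^2}\int_{B_\rho(x)}|\nabla u|^2+\Hn(J_u\cap B_\rho(x))\Big),\\
\omega(x,\rho)=\frac{C_0\rho+\norma{f}^2_{2n/3,B_\rho(x)}}{\beta T^2}.
\end{gather*}

\begin{lemma}[Decay]\label{lem:decay}
There are structural constants $\tau,\eps\in(0,1)$ and $A\ge1$ such that, if $B_\rho(x)$ is admissible and $\Hn(J_u\cap B_\rho(x))\le\eps\rho^{n-1}$, then
\[
e(x,\tau\rho)\le\tfrac12e(x,\rho)+A\,\omega(x,\rho).
\]
\end{lemma}
\begin{proof}
Let $\sigma$ be as in \eqref{eq:local} in case (II), and $\sigma=1/2$ in case (I). Fix $\tau>0$ with $(2/\sigma)^n\tau<1/2$. It is enough to find $\eps$ such that $e(x,\tau\rho)\le e(x,\rho)/2$ under the additional assumption $\omega(x,\rho)\le\eps e(x,\rho)$. Indeed, we can then take $A=\tau^{1-n}/\eps$.

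Suppose that this fails for $\eps=1/k$, for every $k$. The data, the minimizer, $T$ and the ball may depend on $k$, except that $\Omega$ is fixed in case (II). Write $e_k=e(x,\rho)>0$, let $m$ be a median of $u$ in $B_\rho(x)$, and define on $B_1$
\[
W_k(y)=\frac{u(x+\rho y)-m}{T\sqrt{\beta\rho\,e_k}},\qquad
\mu_k=|\nabla W_k|^2\Ln+\frac1{e_k}\Hn\lfloor J_{W_k}.
\]
Set also $O_k=(\Omega-x)/\rho$. Then
\[
\mu_k(B_1)=1,\qquad\mu_k(B_\tau)>\tau^{n-1}/2,\qquad\Hn(J_{W_k})\le j_k:=\min\{e_k,1/k\}.
\]
Let $V\in\sbv(B_1)\cap W^{1,2}(O_k\cap B_1)$ be equal to $W_k$ outside $B_s$, with $s<1$. Scale $V$ back, truncate it between $0$ and $\Lambda T$, and compare with $u$. We obtain
\begin{equation}\label{eq:min}
\mu_k(\overline B_s)\le\int_{B_s}|\nabla V|^2+\frac{2\Lambda^2}{e_k}\Hn(J_V\cap\overline B_s)+\frac{C_n}{\sqrt k}\norma{V-W_k}_{q,O_k\cap B_s}+\frac{C_n}k .
\end{equation}
For the source term we used H\"older's inequality, the bound $(2n/3)'\le q$, and the identity
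\[
\rho^{3/2}\norma{f(x+\rho\,\cdot)}_{2n/3,B_1}=\norma{f}_{2n/3,B_\rho(x)}.
\]

\emph{Step 1: compactness.} Along a subsequence, let $W_k'$ and $W$ be given by Theorem~\ref{th:dcl}, and let $\mu_k\rightharpoonup\mu$ in $B_1$. Then $\mu\ge|\nabla W|^2\Ln$. Define $t_k>0$ by $t_k^2=j_k^{-(1+1^*)/2}$, so that
\[
t_k\to\infty,\qquad t_k^2\,|\{W_k'\ne W_k\}|\to0,\qquad t_k^{-2}=o(e_k).
\]
Let $\widehat W_k$ be the truncation of $W_k$ at $\pm t_k$. The first two properties give $\widehat W_k\to W$ in $L^2(B_1)$. In particular,
\begin{equation}\label{eq:cheb}
|\{|W_k|>t_k\}|\le Ct_k^{-2}.
\end{equation}
If $O_k$ meets $B_\sigma$, so does $\partial O_k$, because $0\notin O_k$. Then we can use \eqref{eq:local}. For large $k$ we have $W_k=W_k'$ on at least half of the set $D$, so the means $(W_k)_D$ are bounded. In every case, therefore,
\begin{equation}\label{eq:inside}
\norma{W_k}_{q,O_k\cap B_\sigma}+\norma{W_k}_{2,\partial O_k\cap B_\sigma}\le C .
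\end{equation}
Since $q>2$, it follows that $\norma{W_k-\widehat W_k}_{2,O_k\cap B_\sigma}\to0$.

\emph{Step 2: the competitor.} Fix $\sigma/2<s<s'<s''<\sigma$ with $\mu(\partial B_s)=0$. By \eqref{eq:cheb} there is $s_k\in(s',s'')$ such that
\[
\Hn(\partial B_{s_k}\cap\{|W_k|>t_k\})\le Ct_k^{-2}/(s''-s').
\]
We truncate only outside the conductor: let $\widetilde W_k=\widehat W_k$ in $B_{s_k}\setminus O_k$, and $\widetilde W_k=W_k$ elsewhere. Then $\widetilde W_k\to W$ in $L^2(B_{s'})$. Up to a negligible set, $J_{\widetilde W_k}\setminus J_{W_k}$ is contained in
\[
\big(\partial B_{s_k}\cup(\partial O_k\cap B_\sigma)\big)\cap\{|W_k|>t_k\}.
\]
By the choice of $s_k$ and by \eqref{eq:inside}, its $\Hn$ measure is $O(t_k^{-2})=o(e_k)$.

Let $H\in W^{1,2}(B_1)$ be harmonic in $B_s$ and equal to $W$ outside $B_s$. Let $\eta\in C_c^\infty(B_{s'})$ satisfy $\chi_{B_s}\le\eta\le1$, and set
\[
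V_k=\eta H+(1-\eta)\widetilde W_k .
\]
This function can be used in \eqref{eq:min} with radius $s_k$, and it does not jump in $B_s$. In $O_k$ we have $V_k-W_k=\eta(H-W_k)$, which is bounded in $L^q$ by \eqref{eq:inside}. In $B_{s''}\setminus B_s$ we have
\[
|\nabla V_k|\le|\nabla W|+|\nabla W_k|+|\nabla\eta||\widetilde W_k-W| .
\]
Letting $k\to\infty$ in \eqref{eq:min}, we find
\[
\mu(B_s)\le\int_{B_s}|\nabla H|^2+C(\Lambda)\,\mu(\overline B_{s''}\setminus B_s).
\]

\emph{Step 3: conclusion.} Letting $s''\to s$, we get
\[
\mu(B_s)\le\int_{B_s}|\nabla H|^2\le\int_{B_s}|\nabla W|^2\le\mu(B_s).
\]
So $W$ is harmonic in $B_s$, and $\mu=|\nabla W|^2\Ln$ there. Since $|\nabla W|^2$ is subharmonic,
\[
\tau^{n-1}/2\le\mu(\overline B_\tau)\le(\tau/s)^n\le(2\tau/\sigma)^n ,
\]
which contradicts the choice of $\tau$.
\end{proof}

\begin{lemma}\label{lem:iter}
There are structural constants $\eps_1,\eps_2>0$ with the following property. If $x\in K_u$, $B_R(x)$ is admissible and $\omega(x,R)\le\eps_1$, then $e(x,R)>\eps_2$. If moreover $e(x,R)\le E$, then
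\[
\Hn(J_u\cap B_R(x))\ge cR^{n-1},
\]
where $c>0$ depends only on $E$ and on structural constants.
\end{lemma}
\begin{proof}
Set $\eps_2=2^{1-n}\eps$ and $\eps_1=\eps_2/(4A)$. Suppose that $e(x,R)\le\eps_2$, and let $y\in J_u\cap B_{R/2}(x)$. For $\rho\le R/2$ the ball $B_\rho(y)$ is admissible and $\omega(y,\rho)\le\eps_1$. Also $e(y,R/2)\le\eps$. By induction, Lemma~\ref{lem:decay} applies at all the radii $\rho_i=\tau^iR/2$ and gives $e(y,\rho_i)\le\eps$. Since $\omega(y,\rho_i)\to0$, it also gives $e(y,\rho_i)\to0$. But the rectifiable set $J_u$ has density one at $\Hn$-almost all of its points. So $\Hn(J_u\cap B_{R/2}(x))=0$, and Remark~\ref{oss:free} contradicts $x\in K_u$.

For the second claim, choose $N$ with $2^{-N}E\le\eps_2/2$. If $\Hn(J_u\cap B_R(x))\le\eps(\tau^NR)^{n-1}$, we can apply Lemma~\ref{lem:decay} $N$ times. We get $e(x,\tau^NR)\le2^{-N}E+2A\eps_1\le\eps_2$, which contradicts the first claim.
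\end{proof}

The following Harnack inequality replaces the global bounds on $u$.

\begin{lemma}\label{lem:harnack}
There is $\theta=\theta(n)\in(0,1)$ with the following property. Let $x\in K_u$ and suppose that
\[
B_R(x)\cap\Omega=\emptyset,\qquad\beta R\le\theta,\qquad\Hn(J_u\cap B_R(x))\le\theta R^{n-1}.
\]
Then there is $T>0$ such that $u\in\{0\}\cup[T,16T]$ a.e.\ in $B_{R/2}(x)$, and $C_0R\le C_n\beta T^2$.
\end{lemma}
\begin{proof}
Write $B=B_R(x)$, and suppose that $|B\cap\{u>0\}|\le|B|/2$. By Remark~\ref{oss:free} and the relative isoperimetric inequality, this measure is at most $C_n\theta^{1^*}R^n$. For small $\theta$, Lemma~\ref{lem:phase} gives $u=0$ in $B_{R/2}(x)$, which is impossible since $x\in K_u$. Hence a median $m$ of $u$ in $B$ is positive.

Let $\psi$ be the truncation of $\log(u/m)$ at $\pm1$, with $\psi=-1$ where $u=0$. It has median $0$ in $B$. By \eqref{eq:up} and H\"older's inequality,
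\[
|D\psi|(B)\le\int_{B\cap\{u>0\}}\frac{|\nabla u|}u+2\theta R^{n-1}\le C_n\sqrt\theta\,R^{n-1}.
\]
The Poincar\'e inequality in $\bv$ gives $|B\setminus\{m/2\le u\le2m\}|\le C_n\sqrt\theta\,R^n$. We choose $\theta$ so that this is at most $\min\{\eps_0R^n,|B|/2\}$. Lemma~\ref{lem:phase}, applied to the intervals $(0,m/2)$ and $(2m,\infty)$, gives the first claim with $T=m/4$. Finally, \eqref{eq:up} yields $C_0(2m)^{-2}|B|/2\le C_n\beta R^{n-1}$, which is the second claim.
\end{proof}

\begin{prop}[Lower Density Estimate]\label{prop:dens}
If $x\in K_u$ and $0<r\le\min\{d(x,\partial\Omega),1/\beta\}$, then $\Hn(J_u\cap B_r(x))\ge c_nr^{n-1}$.
\end{prop}
\begin{proof}
Since $x\notin\Omega$, we have $B_r(x)\cap\Omega=\emptyset$. Let $R=\theta r$. We may assume that $\Hn(J_u\cap B_R(x))\le\theta R^{n-1}$, as otherwise there is nothing to prove. Let $T$ be given by Lemma~\ref{lem:harnack}. For $\rho\le R/2$ the ball $B_\rho(x)$ is admissible, in case (I) with $\Lambda=16$, and $\omega(x,\rho)\le C_n\rho/R$. Moreover $e(x,\rho)\le C_n$, by \eqref{eq:up} and $u\le16T$. We conclude by Lemma~\ref{lem:iter}, taking as radius a small dimensional multiple of $R$.
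\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The bounds on $u$ are Proposition~\ref{prop:lb}. The estimates \eqref{eq:ahlfors} follow from Corollary~\ref{cor:up} and Proposition~\ref{prop:dens}. The upper estimate extends to all $r>0$ by \eqref{eq:up} and $\Hn(J_u)\le C$. The lower one extends to $r<d(x,\partial\Omega)$ because $d(x,\partial\Omega)\le2R_0$ on $K_u$. Finally, $J_u$ has density zero at $\Hn$-a.e.\ point outside $J_u$ \cite[Theorem 2.56]{AFP}, and this gives the last claim.
\end{proof}

\section{Density estimates up to the boundary}\label{sec:bdry}
In this section Propositions~\ref{prop:closed} and~\ref{prop:energy} lead to Theorem~\ref{th3}; afterwards we construct the source of Theorem~\ref{th4}.

Assume first that $f\in L^{2n/3}(\Omega)$. By Theorems~\ref{th1} and~\ref{th2}, $u\in\{0\}\cup[\delta_0,M]$ a.e., with $M$ depending on the data. We take $T=\delta_0$ and $\Lambda=M/\delta_0$ in case (II). By the absolute continuity of the integral of $f^{2n/3}$, there is $r_0\le\min\{r_\Omega,1/\beta\}$, depending on the data, such that $\omega(x,r_0)\le\eps_1$ for every $x$. Thus Lemma~\ref{lem:iter} applies to all balls of radius at most $r_0$ centered in $K_u$.

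\begin{prop}\label{prop:closed}
If $f\in L^{2n/3}(\Omega)$, then $\Hn(K_u\setminus J_u)=0$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:iter}, the finite measure $\nu=(\beta T^2)^{-1}|\nabla u|^2\Ln+\Hn\lfloor J_u$ satisfies $\nu(B_r(x))\ge\eps_2r^{n-1}$ for $x\in K_u$ and $r\le r_0$. By \cite[Theorem 2.56]{AFP}, $\Hn\lfloor K_u\le C\nu$. In particular $|K_u|=0$, and so $\Hn(K_u\setminus J_u)\le C\nu(K_u\setminus J_u)=0$.
\end{proof}

\begin{prop}\label{prop:energy}
If $f\in L^{2n/3}(\Omega)$ and $\partial\Omega$ is $C^1$, there is $C$, depending on the data, such that
\[
\int_{\Omega\cap B_r(x)}|\nabla u|^2\le Cr^{n-1}\qquad\text{for all }x\in\partial\Omega\text{ and }r>0.
\]
\end{prop}
\begin{proof}
Fix a small $\kappa>0$. There is $R=R(\Omega,\kappa)>0$ such that for every $x\in\partial\Omega$ we can find a $C^1$ diffeomorphism $\Phi$ of $B_R$ onto a neighborhood of $x$ with the following properties: $\Phi(0)=x$, the preimage of $\Omega$ is the half-ball $B_R^+$, and $D\Phi$ is within $\kappa$ of a fixed rotation. Let $w$ be the even extension of $u\circ\Phi|_{B_R^+}$, and set $\phi(r)=\int_{B_r}|\nabla w|^2$.

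For $r<R$ let $h$ be the harmonic function in $B_r$ equal to $w$ on $\partial B_r$. It is even, and $0\le h\le M$. We use \eqref{eq:Q} with $v=h\circ\Phi^{-1}$ in $\Phi(B_r^+)$ and $v=u$ in the rest of $\Omega$. This gives
\[
\int_{B_r}|\nabla(w-h)|^2=\phi(r)-\int_{B_r}|\nabla h|^2\le C_n\kappa\,\phi(r)+C\norma{w-h}_{(2n/3)',B_r}+Cr^{n-1}.
\]
By the Sobolev inequality, $\norma{w-h}_{(2n/3)',B_r}\le C_nr^{(n-1)/2}\norma{\nabla(w-h)}_{2,B_r}$. Hence
\[
\int_{B_r}|\nabla(w-h)|^2\le C_n\kappa\,\phi(r)+Cr^{n-1}.
\]
Since $|\nabla h|^2$ is subharmonic, $\phi(\rho)\le C_n[(\rho/r)^n+\kappa]\phi(r)+Cr^{n-1}$ for $\rho\le r$. Choosing $\kappa=\kappa(n)$, we conclude by Lemma~\ref{lem:camp} and \eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
The first claim is Proposition~\ref{prop:closed}, and the upper estimate is contained in Theorem~\ref{th2}. Let $\partial\Omega$ be $C^1$, $x\in K_u$ and $r\le r_0$. If $B_r(x)$ meets $\Omega$, it is contained in a ball of radius $2r$ centered on $\partial\Omega$. So Proposition~\ref{prop:energy}, \eqref{eq:up} and $u\le M$ give $e(x,r)\le C$. Lemma~\ref{lem:iter} then gives the lower estimate for $r\le r_0$, and hence for $r\le1$ with a smaller constant.
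\end{proof}

To prove Theorem~\ref{th4} we concentrate the source near a dense set of boundary points. Each concentration would produce more energy outside $\Omega$ than \eqref{eq:up} allows, unless $u$ jumps nearby.

\begin{proof}[Proof of Theorem~\ref{th4}]
Let $(x_k)_{k\ge1}$ be dense in $\partial\Omega$. For a large $\lambda$ and a small $\rho$, to be chosen in this order, set
\[
r_k=\rho\,2^{-k^2},\qquad g_k=\lambda r_k^{-3/2}\chi_{\Omega\cap B_{r_k}(x_k)},\qquad g=\sum_{k\ge1}g_k,\qquad f=f_0+g .
\]
Since $\sum_{j\le k}r_j^{-3/2}\le2r_k^{-3/2}$, the set $\{g>t\}$ is covered by the balls $B_{r_k}(x_k)$ with $2\lambda r_k^{-3/2}>t$. Therefore $|\{g>t\}|\le C_n(\lambda/t)^{2n/3}$, that is, $g\in L^{2n/3,\infty}(\Omega)$.

Fix $p\in(n/2,2n/3)$. Then $\norma{g}_p\le C\lambda\rho^{n/p-3/2}$, which tends to $0$ with $\rho$. We require $\norma{g}_p\le1$. Let $z_0$ and $z$ solve \eqref{eq:z} with sources $f_0$ and $f$, so that $z\ge z_0\ge\inf z_0>0$. By \eqref{eq:apriori}, Proposition~\ref{prop:above} and \eqref{eq:stamp}, every minimizer $u$ with source $f$ satisfies $u\le M$, where $M$ is independent of $\lambda$ and $\rho$.

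\emph{Step 1: $\Hn(\partial\Omega\setminus J_u)>0$.} We indicate the source by a subscript. Since $f\ge f_0$ and $f_0$ is profitable,
\[
\min\F_f\le\min\F_{f_0}<\F_{f_0}(z_0\chi_\Omega)=-\int_\Omega f_0z_0 .
\]
As $\norma{g}_p\to0$, the value $\F_f(z\chi_\Omega)=-\int_\Omega fz$ tends to the right-hand side. So $f$ is profitable for small $\rho$. If $J_u$ contained $\Hn$-almost all of $\partial\Omega$, we would have the contradiction
\[
\F_f(u)\ge\int_\Omega|\nabla u|^2+\beta\int_{\partial\Omega}u^2\,d\Hn-2\int_\Omega fu\ge\F_f(z\chi_\Omega).
\]

\emph{Step 2: $\partial\Omega\subseteq K_u$.} Suppose that a ball $B$ centered on $\partial\Omega$ does not meet $J_u$. Since $u>0$ in $\Omega$, Remark~\ref{oss:free} gives $-\Delta u=f$ in $B$. So $u=h+\Gamma*f$ in $B$, where $\Gamma$ is the fundamental solution of $-\Delta$ and $h$ is harmonic. We let $k\to\infty$ along the infinitely many indices for which $x_k$ lies in the concentric ball of half the radius, and we set
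\[
A_k=B_{3r_k}(x_k)\setminus\big(B_{2r_k}(x_k)\cup\Omega\big).
\]
By the cone conditions, $|A_k|\ge cr_k^n$ and $\norma{g_k}_1\ge c\lambda r_k^{n-3/2}$, with $c=c(\Omega)>0$. For $y\in A_k$ and $y'\in B_{r_k}(x_k)$ we have
\[
|y-y'|\le4r_k,\qquad(y-y')\cdot\frac{y-x_k}{|y-x_k|}\ge r_k .
\]
Hence $|\nabla\Gamma*g_k|\ge c_nr_k^{1-n}\norma{g_k}_1$ on $A_k$, and
\[
\int_{A_k}|\nabla\Gamma*g_k|\ge c(\Omega)\,\lambda\,r_k^{n-1/2}.
\]
The other terms are negligible. The functions $\nabla h$ and $\nabla\Gamma*f_0$ are bounded on $A_k$, uniformly in $k$. Moreover, since $r_{k+1}/r_k\to0$,
\begin{gather*}
\sum_{j<k}\norma{\nabla\Gamma*g_j}_\infty\le C_n\lambda\sum_{j<k}r_j^{-1/2}=o(r_k^{-1/2}),\\
\sum_{j>k}\int_{A_k}|\nabla\Gamma*g_j|\le C_nr_k\sum_{j>k}\norma{g_j}_1=o(r_k^{n-1/2}).
\end{gather*}
Thus $\int_{A_k}|\nabla u|\ge(c(\Omega)\lambda-o(1))r_k^{n-1/2}$. On the other hand, \eqref{eq:up} and H\"older's inequality give
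\[
\int_{A_k}|\nabla u|\le C(\Omega)\sqrt\beta\,M\,r_k^{n-1/2}.
\]
This is a contradiction if we fix $\lambda>C(\Omega)\sqrt\beta\,M/c(\Omega)$.

By the two steps, $\Hn(K_u\setminus J_u)>0$. The set $J_u$ has density zero at $\Hn$-a.e.\ point of $K_u\setminus J_u$, so the lower density estimate fails at these points.
\end{proof}

\begin{oss}\label{oss:ball}
Let $\Omega=B_R$ and $f_0=a\chi_\Omega$, with $a>0$. For $s\ge R$ let $v_s$ solve $-\Delta v_s=f_0$ in $B_s$ with $\partial_\nu v_s+\beta v_s=0$ on $\partial B_s$, and extend it by zero. Then $v_R=z\chi_\Omega$ and $\F(v_s)=-\int_\Omega f_0v_s+C_0|B_s\setminus B_R|$. In $\Omega$ we have
\[
v_s=u_0+\frac{aR^n}n\Big(\frac1{\beta s^{n-1}}+\int_R^st^{1-n}\,dt\Big).
\]
Therefore
\[
\frac d{ds}\F(v_s)\Big|_{s=R}=\Hn(\partial B_R)\Big[C_0-\frac{a^2R^2}{n^2}\Big(1-\frac{n-1}{\beta R}\Big)\Big].
\]
This is negative if $\beta R>n-1$ and $a$ is large. So the hypothesis of Theorem~\ref{th4} can be met, with $\Omega$ a ball and $f_0>0$, for all $n$, $\beta$ and $C_0$.
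\end{oss}

\begin{thebibliography}{99}
\bibitem{AC} P. Acampora, E. Cristoforoni, \emph{A free boundary problem for the $p$-Laplacian with nonlinear boundary conditions}, arXiv:2206.10331.
\bibitem{ACNT} P. Acampora, E. Cristoforoni, C. Nitsch, C. Trombetti, \emph{A free boundary problem in thermal insulation with a prescribed heat source}, ESAIM Control Optim. Calc. Var. 29 (2023), no.~3. We refer to the version arXiv:2205.03275.
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{AEG} W. Arendt, A. F. M. ter Elst, J. Gl\"uck, \emph{Strict positivity for the principal eigenfunction of elliptic operators with various boundary conditions}, Adv. Nonlinear Stud. 20 (2020), 633--650.
\bibitem{BBN} D. Bucur, G. Buttazzo, C. Nitsch, \emph{Two optimization problems in thermal insulation}, arXiv:1708.08202.
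\bibitem{BG} D. Bucur, A. Giacomini, \emph{A variational approach to the isoperimetric inequality for the Robin eigenvalue problem}, Arch. Ration. Mech. Anal. 198 (2010), 927--961.
\bibitem{BL} D. Bucur, S. Luckhaus, \emph{Monotonicity formula and regularity for general free discontinuity problems}, Arch. Ration. Mech. Anal. 211 (2014), 489--511.
\bibitem{BNNT} D. Bucur, M. Nahon, C. Nitsch, C. Trombetti, \emph{Shape optimization of a thermal insulation problem}, arXiv:2112.07300.
\bibitem{CK} L. A. Caffarelli, D. Kriventsov, \emph{A free boundary problem related to thermal insulation}, Comm. Partial Differential Equations 41 (2016), 1149--1182.
\bibitem{CL} M. Carriero, A. Leaci, \emph{Existence theorem for a Dirichlet problem with free discontinuity set}, Nonlinear Anal. 15 (1990), 661--677.
\bibitem{D} D. Daners, \emph{A Faber--Krahn inequality for Robin problems in any space dimension}, Math. Ann. 335 (2006), 767--785.
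\bibitem{DCL} E. De Giorgi, M. Carriero, A. Leaci, \emph{Existence theorem for a minimum problem with free discontinuity set}, Arch. Ration. Mech. Anal. 108 (1989), 195--218.
\bibitem{DNST} F. Della Pietra, C. Nitsch, R. Scala, C. Trombetti, \emph{An optimization problem in thermal insulation with Robin boundary conditions}, arXiv:2008.02193.
\bibitem{Gia} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.
\bibitem{Giusti} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.
\bibitem{K} D. Kriventsov, \emph{A free boundary problem related to thermal insulation: flat implies smooth}, Calc. Var. Partial Differential Equations 58 (2019).
\bibitem{LM} C. Labourie, E. Milakis, \emph{Higher integrability of the gradient for the thermal insulation problem}, Interfaces Free Bound. 25 (2023), 193--216.
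\bibitem{S} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965), 189--258.
\end{thebibliography}
\end{document}
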